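\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\DP}{DP}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cone}{cone}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gh}{\widehat{\mathcal{G}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wt}{\widetilde}

\title[The Chow ring of a polymatroid and its Bergman fan]{A direct proof that the Chow ring of a polymatroid is the Chow ring of its Bergman fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crowley, Huh, Larson, Simpson and Wang proved that the Chow ring of a polymatroid is isomorphic to the Chow ring of its Bergman fan. Their proof rests on the Gr\"obner basis of Feichtner and Yuzvinsky. We give a short direct proof, over $\Z$ and for every geometric building set. The relations of the two rings can be indexed by the same set, and expanding one product shows that the two lists differ by a unitriangular change.
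\end{abstract}

\maketitle

\section{The theorem}

\subsection*{The ring}
A \emph{polymatroid} $P$ on a nonempty finite set $E$ is a monotone submodular function $r\colon 2^E\to\Z_{\ge0}$ with $r(\emptyset)=0$. As in \cite{CHLSW}, we assume $r(i)>0$ for all $i\in E$. The closure of $B\subseteq E$ is $\cl_P(B)=\{i: r(B\cup i)=r(B)\}$. Closed sets are called \emph{flats}, and the \emph{join} $\vee$ of flats is the closure of their union.

A \emph{geometric building set} is a family $\G$ of nonempty flats, with $E\in\G$, that has the following property. If $G_1,\dots,G_k$ are the maximal members of $\G$ inside a nonempty flat $F$, then the join map $\prod_i[\emptyset,G_i]\to[\emptyset,F]$ is an isomorphism of lattices of flats, and $r(F)=\sum_i r(G_i)$.

In the ring $R=\Z[x_G:G\in\G]$, put
\[
x_S=\prod_{H\in S}x_H\quad(S\subseteq\G),\qquad\qquad
c_G=\sum_{H\in\G,\ H\supseteq G}x_H\quad(G\in\G).
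\]
The \emph{Chow ring} $\DP(P,\G)$ is the quotient of $R$ by the relations
\begin{equation}\label{eq:DP}
x_S\,c_G^{\,b},\qquad G\in\G,\quad S\subseteq\G,\quad b\ge r(G)-r\big(\textstyle\bigcup S_{<G}\big),
\end{equation}
where $S_{<G}=\{H\in S:H\subsetneq G\}$.

\subsection*{The fan}
Choose $\pi\colon\wt E\to E$ with $|\pi^{-1}(i)|=r(i)$ for all $i$, and write $\wt B=\pi^{-1}(B)$. The \emph{lift} of $P$ is the matroid $M$ on $\wt E$ with rank function
\begin{equation}\label{eq:lift}
\rho(Y)=\min_{A\subseteq E}\big(r(A)+|Y\setminus\wt A|\big).
\end{equation}
This construction goes back to Helgason \cite{He} and Lov\'asz \cite{Lo}. It is a matroid because $\rho$ is monotone, $0\le\rho(Y)\le|Y|$, and the quantity being minimized is submodular in the pair $(A,Y)$, which makes $\rho$ submodular.

Let $\Gh$ consist of the sets $\wt G$ for $G\in\G$, together with the \emph{atoms} (rank-one flats) of $M$. A subset of $\Gh$ is \emph{nested} if it contains no antichain of size at least two whose join in $M$ lies in $\Gh$. Let $u_H\in\Z^{\wt E}$ be the indicator vector of $H$. The \emph{Bergman fan} $\Sigma_{P,\G}$ consists of the cones
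\[
\sigma_\N=\cone(u_H:H\in\N)\subseteq\R^{\wt E}/\R u_{\wt E},
\qquad \N\subseteq\Gh\setminus\{\wt E\}\text{ nested}.
\]
It is a unimodular fan (Lemma~\ref{lem:fan}), and $A(\Sigma_{P,\G})$ denotes the Chow ring of its toric variety.

We use the standard presentation of such a ring \cite{Br}. For a unimodular fan, the Chow ring has one generator $y_\tau$ for each ray $\tau$. The relations are the products over sets of rays that do not span a cone of the fan, and the forms $\sum_\tau m(u_\tau)y_\tau$, where $u_\tau$ is the primitive vector of $\tau$ and $m$ is an integral linear functional. In our case the linear relations say that $-\sum_{H\ni e,\,H\ne\wt E}y_H$ is independent of $e\in\wt E$. Call this class $y_{\wt E}$. Since adjoining $\wt E$ to a family does not affect whether it is nested,
\begin{equation}\label{eq:A}
A(\Sigma_{P,\G})=\Z[y_H:H\in\Gh]\Big/
\Big(\prod_{H\in\N}y_H\ \text{ for $\N$ not nested},\quad
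\sum_{H\ni e}y_H\ \text{ for $e\in\wt E$}\Big).
\end{equation}

\begin{theorem}[{\cite[Theorem 4.2]{CHLSW}}]\label{thm:main}
For every polymatroid $P$ and geometric building set $\G$, the assignment $x_G\mapsto y_{\wt G}$ defines an isomorphism of graded rings $\DP(P,\G)\to A(\Sigma_{P,\G})$.
\end{theorem}

\subsection*{Previous work}
The relations \eqref{eq:DP} are due to De Concini and Procesi \cite{DCP} for subspace arrangements, and to Pagaria and Pezzoli \cite{PP} for polymatroids. For matroids, Theorem~\ref{thm:main} is due to Feichtner and Yuzvinsky \cite[Theorems 1 and 3]{FY}.

The only earlier proof of the general case that I know is that of \cite{CHLSW}. It has three stages.
\begin{enumerate}
\item A theory of multisymmetric matroids shows that $\Gh$ is a building set of $M$.
\item An inductive computation, \cite[Theorem 1]{FY}, then shows that the map is well defined.
\item Injectivity follows by elimination theory from the Gr\"obner basis of \cite[Theorem 2]{FY}, which is proved by a case analysis of $S$-polynomials.
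\end{enumerate}
Larson \cite{La} has since obtained the monomial basis of the Chow ring of a matroid without Gr\"obner bases. That argument concerns the maximal building set, and $\Gh$ need not be maximal even when $\G$ is.

\subsection*{What is new}
We replace all three stages by Proposition~\ref{prop:key}, an equality of two ideals that is proved by expanding one product. It gives well-definedness and injectivity together. We need no Gr\"obner basis, no additive basis of either ring and no symmetry of $M$, and we do not need to know that $\Gh$ is a building set. Beyond elementary facts about rank and closure, the only quoted result is the toric presentation above.

The proof also gives more. Theorem~\ref{thm:main} holds for every family $\G$ of nonempty flats that contains $E$ and satisfies
\begin{equation}\label{eq:J}
G,H\in\G,\quad G\cap H\neq\emptyset\quad\Longrightarrow\quad G\vee H\in\G. \tag{$*$}
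\end{equation}

One device is borrowed. The replacement of $c_G$ by $c_{G'}$ below appears in the proof of \cite[Theorem 1]{FY}, and, with a similar expansion, in \cite[Lemmas 2.10 and 2.11]{PP}. There it serves to show that certain relations hold. Here we observe that it compares two generating sets triangularly, so that the reverse inclusion needs no further work.

Sections~\ref{sec:key} and~\ref{sec:proof} contain the proof. So that no lemma of \cite{CHLSW} is used even implicitly, Section~\ref{sec:fan} checks that $\Sigma_{P,\G}$ is a unimodular fan and that the two definitions of it in \cite{CHLSW} agree.

\section{Two generating sets for one ideal}\label{sec:key}

In this section $\cl$ is any closure operator on a finite set $X$, and $\G$ is a family of nonempty closed sets satisfying \eqref{eq:J}. Define $R$, $x_S$ and $c_G$ as above, and put $c_e=\sum_{H\in\G,\,H\ni e}x_H$ for $e\in X$.

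A \emph{spanning triple} $(G,S,T)$ consists of $G\in\G$, $S\subseteq\G\setminus\{G\}$ and $T\subseteq X$ such that
\[
\cl\big(T\cup\textstyle\bigcup S\big)=G.
\]
To each spanning triple attach the two polynomials
\[
f(G,S,T)=x_S\,c_G^{\,|T|},\qquad\qquad g(G,S,T)=x_S\prod_{e\in T}c_e .
\]

\begin{proposition}\label{prop:key}
The ideal $I\subseteq R$ generated by all the $f(G,S,T)$ equals the ideal $J\subseteq R$ generated by all the $g(G,S,T)$.
\end{proposition}

\begin{proof}
Let $I_b$ and $J_b$ be the ideals obtained from the triples with $|T|\le b$. Clearly $I_0=J_0$. We show that
\[
g(G,S,T)-f(G,S,T)\in I_{b-1}\qquad\text{whenever } |T|=b\ge1.
\]
Then $I_b=J_b$ for all $b$, by induction.

For each $e\in T$, substitute
\[
c_e=c_G+\sum_{H\ni e,\ H\not\supseteq G}x_H
\]
into $g$ and expand. This writes $g-f$ as a sum of terms
\[
t=x_S\,x_{H_1}\cdots x_{H_k}\,c_G^{\,b-k},
\]
where $k\ge1$, the elements $e_1,\dots,e_k\in T$ are distinct, and $e_i\in H_i\not\supseteq G$. Fix such a term. Every $H_i$ meets $G$, so $G'=G\vee H_1\vee\dots\vee H_k$ lies in $\G$ by \eqref{eq:J}.

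The difference $c_G-c_{G'}$ is the sum of the $x_K$ such that $K\supseteq G$ and $K\not\supseteq H_i$ for some $i$. For such $K$ and $i$, the sets $K$ and $H_i$ are incomparable and both contain $e_i$. Hence $(K\vee H_i,\{K,H_i\},\emptyset)$ is a spanning triple, and $x_Kx_{H_i}\in I_0$. Therefore
\[
t\equiv x_S\,x_{H_1}\cdots x_{H_k}\,c_{G'}^{\,b-k}\pmod{I_0}.
\]
Put $S'=S\cup\{H_1,\dots,H_k\}$ and $T'=T\setminus\{e_1,\dots,e_k\}$. No member of $S'$ contains $G$, so $G'\notin S'$. Since $e_i\in H_i$, the closure of $T'\cup\bigcup S'$ is $G'$. Thus $(G',S',T')$ is a spanning triple, and the right side above is a multiple of $f(G',S',T')\in I_{b-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We apply Proposition~\ref{prop:key} to the closure operator $\cl$ of $M$, and identify the two rings with $R/I$ and $R/J$.

\subsection*{Step 1: the hypothesis holds}
Suppose that $G,H\in\G$ meet. Choose maximal members $G_1\supseteq G$ and $G_2\supseteq H$ of $\G$ inside $G\vee H$. If $G_1\neq G_2$, the nonempty flat $G\cap H$ has two preimages under the join map, one in each of these factors. So $G_1=G_2=G\vee H$, which proves \eqref{eq:J} in $P$. We make no other use of the building set axioms.

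To pass to $M$, note that for $B\subseteq E$ and $T\subseteq\wt E$,
\begin{equation}\label{eq:rank}
\rho(\wt B\cup T)=\min_{U\subseteq T}\big(r(B\cup\pi(U))+|T\setminus U|\big).
\end{equation}
Indeed, in \eqref{eq:lift}, adjoining $i\in B\setminus A$ to $A$ raises the first term by at most $r(i)$ and lowers the second by $r(i)$. So the left side is $\min_{A\supseteq B}(r(A)+|T\setminus\wt A|)$. Taking $U=T\cap\wt A$ gives ``$\ge$'', and taking $A=B\cup\pi(U)$ gives ``$\le$''.

In particular, $\rho(\wt B)=r(B)$ and $\rho(\wt B\cup e)=\min\{r(B)+1,\ r(B\cup\pi(e))\}$. Hence $\cl(\wt B)=\pi^{-1}(\cl_P(B))$, and $M$ has no loops. Since $B\mapsto\wt B$ preserves unions, intersections, ranks and closures, we may identify each $G\in\G$ with $\wt G$. Then $\G$ is a family of nonempty flats of $M$ satisfying \eqref{eq:J}.

\subsection*{Step 2: $\DP(P,\G)=R/I$}
A spanning triple has $|T|\ge\rho(G)-\rho(\bigcup S)$, so $f(G,S,T)$ is one of the relations \eqref{eq:DP}. Conversely, given a relation $x_Sc_G^{\,b}$ in \eqref{eq:DP}, extend a basis of $\bigcup S_{<G}$ to a basis of $G$ in $M$. The set $T$ of added elements has $|T|\le b$, so $f(G,S_{<G},T)$ divides the relation.

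\subsection*{Step 3: $A(\Sigma_{P,\G})=R/J$}
In \eqref{eq:A}, rename $y_G$ as $x_G$ for $G\in\G$. Call an atom \emph{extra} if it is not in $\G$. Each $e\in\wt E$ lies in exactly one atom $a=\cl(e)$, and $c_e$ depends only on $a$. The linear relation at $e$ reads $y_a=-c_e$ if $a$ is extra, and $c_e=0$ otherwise. Substituting for the extra variables gives $A(\Sigma_{P,\G})=R/J'$, where $J'$ is generated by
\begin{itemize}
\item[(a)] the forms $c_e$ with $\cl(e)\in\G$, and
\item[(b)] the images of the monomials $\prod_{H\in\N}y_H$ with $\N$ not nested.
\end{itemize}

We first check that $J'\subseteq J$. A form in (a) is $g(\cl(e),\emptyset,\{e\})$. In (b) we may assume that $\N$ is an antichain of size at least two with join $G\in\Gh$. This join is not an atom, so $G\in\G$. Let $T$ consist of one element from each extra atom in $\N$. Then the image of the monomial is $\pm g(G,\N\cap\G,T)$.

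For the converse, take a spanning triple $(G,S,T)$. If $\cl(e)\in\G$ for some $e\in T$, then $g(G,S,T)$ is a multiple of a form in (a). Otherwise the family $\N=S\cup\{\cl(e):e\in T\}$ has join $G$, and $G\notin\N$. So $\N$ has at least two maximal members and is not nested. The image of its monomial divides $g(G,S,T)$. Hence $J'=J$.

\medskip
By Proposition~\ref{prop:key},
\[
\DP(P,\G)=R/I=R/J=A(\Sigma_{P,\G}),
\]
and this identification sends $x_G$ to $y_{\wt G}$. \qed

\section{The definition of the fan}\label{sec:fan}

The two lemmas here concern only the definition of $\Sigma_{P,\G}$. Both are known for building sets; see \cite[\S5]{FY} and \cite[\S3]{CHLSW}. Their proofs use only Step~1.

\begin{lemma}\label{lem:fan}
The cones $\sigma_\N$ are distinct and form a unimodular fan, with primitive ray vectors $u_H$.
\end{lemma}

\begin{proof}
An atom that meets a flat is contained in it, so $\Gh$ also satisfies \eqref{eq:J}. We claim that \emph{if $\N$ is nested and $K\in\Gh$ lies in $\bigcup\N$, then $K$ lies in a member of $\N$.} The maximal members of $\N$ that meet $K$ form an antichain covering $K$. Their join equals their join with $K$, which is in $\Gh$ by \eqref{eq:J}. So there is only one of them, as claimed.

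Now let $\N\subseteq\Gh\setminus\{\wt E\}$ be nested, and list $\N\cup\{\wt E\}$ in order of nondecreasing size. By the claim, each set has an element lying in no earlier set. So the matrix of their indicator vectors has a unitriangular maximal square submatrix. Hence the $u_H$, $H\in\N$, are part of a basis of $\Z^{\wt E}/\Z u_{\wt E}$. We also see that $\bigcup\N\ne\wt E$.

Suppose that two expressions $\sum_{H\in\N}a_Hu_H$ and $\sum_{H\in\N'}a'_Hu_H$, with positive coefficients, agree modulo $\R u_{\wt E}$. Both have least coordinate $0$, so they are equal, and $\bigcup\N=\bigcup\N'$. By the claim, $\N$ and $\N'$ have the same maximal members. Choose one, $H$, and subtract $\min(a_H,a'_H)u_H$ from both sides. Induction on $|\N|+|\N'|$ shows that the two expressions are identical. Thus the cones are distinct and $\sigma_\N\cap\sigma_{\N'}=\sigma_{\N\cap\N'}$. Subsets of nested sets are nested, so the cones form a fan.
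\end{proof}

The introduction of \cite{CHLSW} states the theorem for the building set of all nonempty flats, with a fan $\Sigma_P$ defined by inequalities. Its cones are indexed by pairs $(\F,Z)$, where $\F$ is a chain of proper flats of $P$ starting with $\emptyset$, and $Z\subseteq\wt E$ satisfies
\begin{equation}\label{eq:ineq}
r(F\cup\pi(T))>r(F)+|T|\qquad\text{for all $F\in\F$ and all nonempty $T\subseteq Z\setminus\wt F$.}
\end{equation}
The cone is spanned by the indicator vectors of the family
\[
\N(\F,Z)=\{\wt F:\emptyset\ne F\in\F\}\cup\{\{e\}:e\in Z\}.
\]

\begin{lemma}
If $\G$ consists of all nonempty flats of $P$, then $\Sigma_{P,\G}=\Sigma_P$.
\end{lemma}

\begin{proof}
If $r(\pi(e))=1$, then $\{e\}$ is a fiber of $\pi$, so $\cl(e)\in\G$. If $r(\pi(e))\ge2$, then \eqref{eq:rank} gives $\rho(\{e,e'\})=2$ for all $e'\ne e$, so $\{e\}$ is an extra atom. Condition \eqref{eq:ineq} with $F=\emptyset$ and $|T|=1$ says that every element of $Z$ is of the second kind. Also, the members of $\G$ in a nested set form a chain. So it suffices to show, for any chain $\F$ and any set $Z$ of elements of the second kind, that $\N(\F,Z)$ is nested exactly when \eqref{eq:ineq} holds.

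This family fails to be nested exactly when $\cl(\wt F\cup T)\in\G$ for some $F\in\F$ and nonempty $T\subseteq Z\setminus\wt F$. The smallest member of $\G$ containing $\wt F\cup T$ has rank $r(F\cup\pi(T))$, so this condition is equivalent to
\begin{equation}\label{eq:eq}
\rho(\wt F\cup T)=r(F\cup\pi(T)).
\end{equation}
The left side is at most $r(F)+|T|$, so \eqref{eq:eq} contradicts \eqref{eq:ineq}. Conversely, suppose that \eqref{eq:ineq} fails for $(F,T)$, with $T$ minimal. Then every $U\subsetneq T$ satisfies
\[
r(F\cup\pi(U))+|T\setminus U|\ \ge\ r(F)+|T|\ \ge\ r(F\cup\pi(T)).
\]
So the minimum in \eqref{eq:rank}, with $B=F$, is attained at $U=T$. This is \eqref{eq:eq}.
\end{proof}

\end{document}
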